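\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\def\eps{\epsilon}
\def\C{{\cal C}}
\def\F{{\cal F}}
\def\ex{{\bf E\,}}
\def\pr{{\bf P}}
\def\one{{\bf 1}}
\def\din{\partial_{\rm in}}
\def\tmix{t_{\rm mix}}
\def\trel{t_{\rm rel}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\capa}{cap}

\title{The mixing time of the emerging giant component of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider bond percolation on $\{0,1\}^m$ with $p=p_c(1+\eps)$, where $\eps\to0$ and $\eps^32^m\to\infty$. We prove that the mixing time and the relaxation time of the lazy random walk on the largest cluster are $\Theta(\eps^{-3}\log^2(\eps^32^m))$. This settles a problem of van der Hofstad and Nachmias throughout the barely supercritical range. Above the critical window, the order was previously known only for fixed $\eps$. The proof adapts the ``decorated expanders'' of Benjamini, Kozma and Wormald. We contract the clusters of a slightly subcritical percolation and strip off small pendant pieces. The skeleton that remains expands, and the pieces attached to it have exponential tails.
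\end{abstract}

\section{Introduction}

The mixing time of a finite connected graph is, roughly, the number of steps after which a random walk no longer remembers where it began (definitions are in Section~\ref{s:mix}). In a sparse random graph two things can delay this: bottlenecks between large parts of the graph, and rare small traps. Benjamini, Kozma and Wormald~\cite{BKW} separated the two for the giant component of $G(n,c/n)$, $c>1$. By a stripping process they showed that it is an expander with small decorations attached, and deduced that its mixing time is $\Theta(\log^2n)$. Fountoulakis and Reed~\cite{FR} obtained this order independently. Ding, Lubetzky and Peres~\cite{DLP} then followed the giant down to the critical window. For $p=(1+\eps)/n$ with $n^{-1/3}\ll\eps\ll1$ the mixing time is $\Theta(\eps^{-3}\log^2(\eps^3n))$.

This article concerns the same question for the hypercube $Q=\{0,1\}^m$, which has $V=2^m$ vertices. For $p=c/m$ with fixed $c>1$ it was raised by Benjamini and Mossel~\cite{BM}. Erde, Kang and Krivelevich~\cite{EKK} proved the bound $O(m^{11})$, and together with Diskin~\cite{DEKK} they improved it to $O(m^2\log^2m)$. Anastos, Diskin, Lichev and Zhukovskii~\cite{ADLZ} found the correct order, $\Theta(m^2)$.

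To go closer to criticality, define $p_c$ as in~\cite{B1}: it is the parameter at which the cluster of a given vertex has expected size $\lambda_0V^{1/3}$, where $\lambda_0$ is a small constant. Van der Hofstad and Nachmias~\cite{HN} proved that for $p=p_c(1+\eps)$ with $V^{-1/3}\ll\eps\ll1$ the largest cluster $\C_1$ asymptotically almost surely (a.a.s.) has $(2+o(1))\eps V$ vertices. They posed the problem of finding its mixing time~\cite[Section 8, Problem (6)]{HN}, and the problem is raised again in~\cite{ADLZ}. Our main result solves it.

\begin{thm}\label{main}
Let $p=p_c(1+\eps)$, where $\eps=\eps(m)\to0$ and $\eps^3V\to\infty$. The mixing time and the relaxation time of the lazy random walk on $\C_1$ are a.a.s.\ $\Theta(\eps^{-3}\log^2(\eps^3V))$.
\end{thm}

The order suggested in~\cite{HN} is printed with the first power of the logarithm. It is based on an analogy with~\cite{DLP}, where the power is two, and the theorem confirms that analogy.

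In Section~\ref{s:mix} we bound the mixing time of a suitable kind of decorated expander (Theorem~\ref{mixthm}). In Sections~\ref{s:strip} and~\ref{s:exp} we prove that $\C_1$ is such a graph (Theorem~\ref{structure}). These two results give the upper bound. The lower bound is proved in Section~\ref{s:low}, by growing a trap from an expanding core of $\C_1$.

The plan is that of~\cite{BKW}, but two things must change. First, the arguments of~\cite{BKW,DLP} rest on an exact description of the kernel as a random graph with given degrees, and the hypercube offers no such description. We instead contract the clusters of a subcritical percolation and strip the contracted graph. A node of the resulting skeleton stands for about $\eps^{-2}$ vertices and a length of about $\eps^{-1}$.

Second, large sets feel the geometry of the cube. For these we follow the strategy of~\cite{ADLZ}. A small cut can be closed cheaply by deleting random edges (a device going back to~\cite{ACCFR}), and large connected sets do not crumble when this is done. It is therefore enough to show that two separate large clusters are very unlikely. We need this last estimate with the right dependence on $\eps$. It is reduced here to an estimate for one vertex at a time, and then to the capacity between two subsets of the cube. Explorations with sprinkling also underlie the recent proof of supercritical sharpness on infinite transitive graphs~\cite{DERST}.

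We end the introduction with three remarks.

1. Since the mixing and relaxation times have the same order, the walk from the worst starting point has no cutoff; see~\cite[Chapter 18]{LP}.

2. Hulshof and Nachmias~\cite{HuN} studied the other side of the window, $p=p_c(1-\eps)$. There the largest mixing time of a cluster is $O(\eps^{-3}\log^2(\eps^3V))$, and this is sharp up to an arbitrarily slowly growing factor. So the symmetry found in~\cite{DLP} for $G(n,p)$ is present in the hypercube too.

3. Our proof does not identify the constant in Theorem~\ref{main}. It would be interesting to know whether it is the same as for $G(n,p)$.

\section{Mixing times}\label{s:mix}

\subsection{Definitions}

Throughout, $\eps$ is as in Theorem~\ref{main}, $m$ is large, and
\[
N=\eps^3V,\qquad L=\log N,\qquad \kappa(k)=1+\frac{\eps m}{\log(2+N/k)}.
\]
Note that $L=\Theta(m)$ if $\eps\ge m^{-2}$, and that $\kappa(k)\le\kappa(2k)\le2\kappa(k)$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless we say otherwise. We ignore rounding where it does not matter.

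The lazy walk on a connected graph stays put with probability $1/2$ and otherwise moves to a uniform neighbour. Its stationary distribution $\pi$ is proportional to the degree. The {\bf mixing time} $\tmix$ is the first time at which, from every start, its law is within total variation distance $1/4$ of $\pi$. The {\bf relaxation time} $\trel$ is the inverse of its spectral gap. Let $H_A$ be the hitting time of a set $A$.

\begin{thm}\label{hit}
For every finite connected graph,
\[
(\trel-1)\log2\le\tmix\le C\max\{\ex_xH_A:\ x\mbox{ a vertex},\ \pi(A)\ge1/4\}.
\]
\end{thm}

The first inequality is in~\cite[Chapter 12]{LP}. The second is due to Oliveira~\cite{O} and to Peres and Sousi~\cite{PS}. It takes the place of the forget time used in~\cite{BKW}.

\subsection{Decorated expanders}

\noindent{\bf Definition.\ }
A {\bf decorated graph} is a connected graph $G$ whose vertices are partitioned into connected {\bf cells}. Each cell has a connected subgraph called its {\bf base}, and every edge between different cells has both ends in bases. Contracting the cells gives a loopless multigraph $K$, the {\bf skeleton}. Its vertices are called {\bf nodes}, and some of them are designated {\bf big}. The {\bf weight} of a node $v$ is
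\[
w(v)=\deg_K(v)+\eps^2|\mbox{cell of }v|+\eps\diam(\mbox{base of }v).
\]

For a set $U$ of nodes, $\|U\|$ is the number of big nodes in $U$, and $w(U)$ and $\deg(U)$ are the sums of the weights and of the degrees in $K$. We write $\partial U$ for the set of edges of $K$ leaving $U$, and $\din U$ for the set of their ends in $U$. For a set $S$ of vertices, $\partial S$ is the set of edges of $G$ leaving $S$, and $U(S)$ is the set of nodes whose cells meet $S$. If $S$ is connected then so is $U(S)$. If moreover $U(S)$ has two or more nodes, then $S$ meets the base of each.
\smallskip

\noindent{\bf Definition.\ }
A decorated graph is a {\bf $(C_0,\alpha,\beta)$-decorated expander} if it has the following properties.
\begin{enumerate}
\item $\|K\|\le C_0N$, and every cell has diameter at most $C_0L/\eps$. All connected sets $U\subseteq K$ and $S\subseteq G$ satisfy
\[
w(U)\le C_0(\|U\|+L),\qquad \sum_{y\in S}\deg_G(y)\le C_0(|S|+L/\eps^2).
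\]
\item If $\pi(A)\ge1/4$, there are $2\alpha N$ disjoint connected subgraphs of $G$ of diameter at most $C_0L/\eps$, each of which meets $A$ and contains the base of a big node.
\item If $S$ is connected, $k=\|U(S)\|\ge C_0L$ and $\|K\setminus U(S)\|\ge\alpha N$, then
\[
|\din U(S)|\ge\frac{\beta k}{\kappa(k)^2},\qquad |\partial S|\ge\frac{\beta k}{\kappa(k)\log(1/\eps)}.
\]
\end{enumerate}

\begin{thm}\label{mixthm}
Fix $C_0\ge1$ and $\alpha,\beta>0$. For large $m$, every $(C_0,\alpha,\beta)$-decorated expander has $\tmix\le C\eps^{-3}L^2$, where $C$ depends only on $C_0$.
\end{thm}

\begin{proof}
In this proof $C$ may depend on $C_0$. Fix $A$ with $\pi(A)\ge1/4$ and $x\notin A$. Let $g$ be the voltage of the unit current from $x$ to $A$, with $g=0$ on $A$. Then $\ex_xH_A=2\sum_y\deg(y)g(y)$, and $g$ changes by at most $1$ along an edge. For $0\le\tau<g(x)$ the set $S_\tau=\{g>\tau\}$ is connected, by the maximum principle. Put $U_\tau=U(S_\tau)$. By property 1,
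\begin{equation}\label{integral}
\ex_xH_A\le C\eps^{-2}\int_0^{g(x)}(\|U_\tau\|+L)\,d\tau .
\end{equation}
For $0\le a<b$, the function $h=\min\{(g-a)_+,b-a\}$ satisfies
\begin{equation}\label{energy}
\sum_e(\nabla_eh)^2\le\sum_e\nabla_eh\,\nabla_eg=h(x)\le b-a .
\end{equation}
We split the levels $\tau$ into three classes.

Suppose first that $\|U_\tau\|<C_0L$. By property 1 the union of the cells of $U_\tau$ has diameter at most $CL/\eps$. Some vertex outside $S_\tau$ is therefore within distance $CL/\eps$ of $x$, and so $\tau\ge g(x)-CL/\eps$. These levels contribute at most $C\eps^{-3}L^2$ to~\eqref{integral}. We show that the others contribute $o(\eps^{-3}L^2)$.

Suppose next that $\|K\setminus U_\tau\|<\alpha N$. Then at least $\alpha N$ of the subgraphs in property 2 meet both $A$ and $S_\tau$. Taking $a=0$ and $b=\tau$ in~\eqref{energy} gives $\alpha N\tau^2\eps/(C_0L)\le\tau$. So $\tau\le C_0L/(\alpha\eps N)$, and these levels contribute at most $C\eps^{-3}L/\alpha$.

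Group the remaining levels according to the power of two $k$ with $k\le\|U_\tau\|<2k$. Each group is an interval. Let $a<b$ lie in it, and let $a<\tau<b$. If $v\in\din U_\tau$, then $g$ crosses the level $\tau$ either within the base of $v$ or along an edge of $\partial U_\tau$ at $v$. Integrate over $\tau$ and apply property 3, Cauchy--Schwarz and~\eqref{energy}:
\[
(b-a)\frac{\beta k}{\kappa(2k)^2}\le\sum_{v\in U_a}\mathop{\rm osc}_{\text{base of }v}h+\sum_{e\in K\text{ meeting }U_a}|\nabla_eh|
\le\sqrt{\frac{w(U_a)(b-a)}{\eps}} .
\]
Since $w(U_a)\le Ck$, the group contributes at most $C\beta^{-2}\eps^{-3}\kappa(k)^4$. In the same way, the second inequality of property 3 gives
\[
(b-a)\frac{\beta k}{\kappa(2k)\log(1/\eps)}\le\sum_{e\text{ meeting }S_a}|\nabla_eh|\le\sqrt{\frac{Ck(b-a)}{\eps^2}},
\]
so the group also contributes at most $C\beta^{-2}\eps^{-4}\kappa(k)^2\log^2(1/\eps)$.

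For $j=2,4$, the sum of $\kappa(k)^j$ over powers of two up to $C_0N$ is at most $C(L+(\eps m)^j)$. If $\eps\le m^{-2/3}$ we use the first bound, as $L+(\eps m)^4=o(L^2)$. Otherwise we use the second, as $\eps^{-1}\log^2(1/\eps)(L+\eps^2m^2)=o(L^2)$. Theorem~\ref{hit} completes the proof.
\end{proof}

\section{Percolation preliminaries}\label{s:prelim}

Write $\C(x)$ for the cluster of $x$. A cluster {\em off} $H$ is a cluster in $Q$ with the vertex set $H$ removed. We use the van den Berg--Kesten (BK) inequality freely. The following facts are known for every sequence $\eps$ as in Theorem~\ref{main}.

\begin{thm}\label{known}
{\rm(i)} $p_c=1/(m-1)+O(m^{-3})$.

{\rm(ii)} At $p_c(1-\eps)$ we have $\ex|\C(x)|=(1+o(1))/\eps$.

{\rm(iii)} At $p_c(1+\eps)$ we have $\pr(|\C(x)|\ge n)\le C(\eps+n^{-1/2})$ for all $n\ge1$.

{\rm(iv)} At $p_c(1+\eps)$, a.a.s.\ $|\C_1|=(2+o(1))\eps V$ and every other cluster has size $o(\eps V)$.
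\end{thm}

Part (i) is from~\cite{HS} and part (iv) from~\cite{HN}. Parts (ii) and (iii) are from~\cite{B1}, whose hypothesis is verified for $Q$ in~\cite{B2}. To get (iii), apply the upper bound on the magnetization there with field $1/n$.

Put $p_1=p_c(1-\eps/1000)$. Independently, make each edge {\em blue} with probability $p_1$, {\em red} with probability $p-p_1$, and closed otherwise. Blue and red edges are open. The blue clusters are called {\em blobs}. An edge known not to be blue is red with probability $q=(p-p_1)/(1-p_1)\le2\eps/m$.

Let $T(x,y)$ be the probability that $x$ and $y$ lie in the same blob. The rows of $T$ sum to $\chi=(1000+o(1))/\eps$. Let $P$ be the transition matrix of the simple random walk on $Q$. It commutes with $T$, and for fixed $j$ all entries of $P^i$ with $i\ge2j$ are $O(m^{-j})$. Let $P_i$ be the $i$-step matrix of the non-backtracking walk. Conditioning on all but the last $j$ steps shows that for fixed $j$,
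\begin{equation}\label{nb}
\max P_if\le2\max P^jf\qquad(i\ge j,\ f\ge0).
\end{equation}

\begin{lemma}\label{tree}
Let $a\ge0$ be a function on $Q$ with $Ta\le b$ everywhere. Let $D$ be the blob of a vertex off a given set, and put $a(D)=\sum_{y\in D}a(y)$. Then $\ex a(D)^2\le\chi b^2$ and $\ex\exp(a(D)/(4b\chi))\le1+1/\chi$.
\end{lemma}

\begin{proof}
The tree graph inequality of Aizenman and Newman~\cite{AN} bounds $\ex a(D)^j$ by a sum over $(2j-3)!!\le2^jj!$ trees. Each has $j$ leaves besides the root and $j-1$ internal vertices, so each contributes at most $b^j\chi^{j-1}$. Both claims follow.
\end{proof}

Let $\rad(x)$ be the largest distance from $x$ within $\C(x)$. The two arguments in the next proof are due to Kozma and Nachmias~\cite{KN} and to Nachmias and Peres~\cite{NP}. We repeat them because we need them slightly above $p_c$.

\begin{lemma}\label{radius}
For percolation with parameter at most $p$ on any subgraph of $Q$, and all $y\ge1$,
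\[
\pr(\rad(x)\ge1/\eps)\le C\eps,\qquad \pr(\rad(x)\ge y/\eps,\ |\C(x)|\le cy/\eps^2)\le C\eps e^{-cy}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma(r)$ be the supremum of $\pr(\rad(x)\ge r)$ over all such percolations. Explore $\C(x)$ level by level. If $|\C(x)|<\theta r^2$, some level between $r$ and $2r$ has fewer than $\theta r$ vertices. Stopping at the first such level gives
\[
\Gamma(3r)\le C/(r\sqrt\theta)+\theta r\,\Gamma(r)^2\qquad(r\le1/\eps,\ \theta\le1).
\]
Take $\theta=A^{-4/3}$ with $A$ large. Induction gives $\Gamma(r)\le A/r$ for powers of three up to $1/\eps$, and so $\Gamma(1/\eps)\le3A\eps$.

Call a level narrow if it has at most $1/(6A\eps)$ vertices. Let $j_0=0$, and let $j_{i+1}$ be the first narrow level not below $j_i+1/\eps$. If $|\C(x)|\le y/(12A\eps^2)$ then $j_i\le(i+y/2)/\eps$. The cluster reaches level $1/\eps$ with probability at most $3A\eps$. From each $j_i$, $i\ge1$, it continues for $1/\eps$ more levels with conditional probability at most $1/2$. This proves the second bound.
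\end{proof}

We distinguish {\em Case I}, where $\eps\le m^{-5/4}$, from {\em Case II}, where $\eps>m^{-5/4}$. Put $v_1=V/\chi$ in Case I and $v_1=m^{15}$ in Case II.

Call a set $G\subseteq Q$ {\em spread} if $|G|\le3\eps V$, if $P^{40}\one_G\le M_0(\eps+m^{-3})$ everywhere, and if, in Case I, at most $\xi\eps^2V^2$ pairs $x,y\in G$ have $T(x,y)<\chi/(2V)$. The constant $M_0$ and the sequence $\xi=\xi(m)\to0$ are fixed by the next lemma.

\begin{lemma}\label{spread}
For suitable $M_0$ and $\xi$, a.a.s.\ $\C_1$ is spread. There is a constant $M$ such that every subset $H$ of a spread set has $T\one_H\le M$ everywhere. If also $|H|\le v_1$, then $T\one_H\le100$.
\end{lemma}

\begin{proof}
We start with the bounds on $T\one_H$. BK gives $T\le I+p_1mPT$ entrywise. Iterating 40 times yields $T\one_H\le80+2\chi\max P^{40}\one_H$, which is enough in Case II.

In Case I we use non-backtracking paths, as in~\cite{HN}. Let $m_0=2m\log m$. By BK and Theorem~\ref{known}(i), for $n\le m_0$,
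\[
T\le(1+o(1))\Big(\sum_{i<n}P_i+P_nT\Big).
\]
The rate one simple walk at time $m\log m$ has transition probabilities $(1+o(1))/V$. Erasing its backtracks gives a non-backtracking walk of a random length $n$, and $n\le m_0$ with probability $1-o(1)$. Averaging over $n$ gives
\begin{equation}\label{Tupper}
T(x,y)\le2\sum_{i<m_0}P_i(x,y)+(1+o(1))\chi/V .
\end{equation}
By~\eqref{nb}, $T\one_H\le80+4m_0M_0(\eps+m^{-3})+2\chi|H|/V$, which is enough. Since the rows of $T$ sum to $\chi\gg m_0$, inequality~\eqref{Tupper} also shows that only $o(V^2)$ pairs in $Q$ have $T(x,y)<\chi/(2V)$.

We count the pairs of this kind in $\C_1$. The expected number of pairs joined by an open path of length at most $2/\eps$ is at most $V(p/p_1)^{2/\eps}\chi=o(\eps^2V^2)$. If $x,y\in\C_1$ are further apart, their balls of radius $1/\eps$ in $\C_1$ are disjoint and both attain this radius. Exploring one ball after the other, Lemma~\ref{radius} bounds the probability of this by $C\eps^2$. Markov's inequality now supplies $\xi$.

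It remains to bound $P^{40}\one_{\C_1}$. Fix $x$, and let $Z$ be the $P^{40}(x,\cdot)$-measure of $\{z:|\C(z)|\ge m^6\}$. Sample $z_1,\dots,z_m$ independently from $P^{40}(x,\cdot)$. Explore their clusters in turn, stopping each time at $m^6$ vertices. Let $H$ be the set found before $z_i$, so $|H|\le m^7$. If $|\C(z_i)|\ge m^6$, then either the cluster of $z_i$ off $H$ is this large, or $z_i$ lies in $H$ or in a smaller cluster off $H$ that contains a neighbour of $H$. At most $2m^{14}$ vertices are of the latter kind. So the conditional probability that $|\C(z_i)|\ge m^6$ is at most $C(\eps+m^{-3})$, and $\ex Z^m\le(C(\eps+m^{-3}))^m$. Markov's inequality and a union bound over the $2^m$ choices of $x$ finish the proof.
\end{proof}

\begin{lemma}\label{medium}
Replace $p$ by any $p'\in[p_c(1+\eps/2),p]$, keeping $p_1$. Conditionally on the blob of $x$,
\[
\pr\big(|\C(x)|\ge v\mbox{ and }T\one_{\C(x)}\le100\big)\le e^{-c\eps^2v}.
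\]
\end{lemma}

\begin{proof}
Let $q_1=(p'-p_1)/(1-p_1)\ge\eps p_1/2$, and let $\chi_S(z)$ be the expected size of the blob of $z$ off $S$. Splitting a blue path at its last vertex in $S$, BK gives, for $x'\in S$,
\[
\chi-T\one_S(x')\le\sum_{y\in S}T(x',y)\sum_{z\sim y,\,z\notin S}p_1\chi_S(z).
\]
If $T\one_S\le100$, summing over $x'\in S$ gives
\begin{equation}\label{growth}
q_1\sum_{y\in S}\ \sum_{z\sim y,\,z\notin S}\chi_S(z)\ge\frac\eps2\Big(\frac\chi{100}-1\Big)|S|\ge4|S| .
\end{equation}

Start from the blob of $x$. Test the edges leaving the revealed set one at a time, and when one is red reveal the blob at its far end. Let $\zeta_i$ be the number of vertices added by test $i$, and $\mu_i$ its conditional mean. Its conditional second moment is at most $q_1\chi^3$ by Lemma~\ref{tree}. So with $\theta=1/(mq_1\chi^3)\ge c\eps^2$, the process
\[
\exp\Big(\theta\sum_{i\le n}\Big(\mu_i-\zeta_i-\frac1{2m}\Big)\Big)
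\]
is a supermartingale. The exploration ends with $S=\C(x)$ after at most $m|S|$ tests, and $\sum\zeta_i\le|S|$. Every edge of $Q$ leaving $S$ was tested when the revealed set was a subset of $S$. Hence $\sum\mu_i$ is at least the left side of~\eqref{growth}. On the event in question the supermartingale ends above $e^{2\theta v}$.
\end{proof}

\section{Stripping to the skeleton}\label{s:strip}

A blob is {\em big} if it has at least $s=\delta_0/\eps^2$ vertices, and {\em small} otherwise. The small constant $\delta_0$ is fixed in Lemma~\ref{probe}.

Take a cluster that contains a big blob. Contract its blobs and discard loops. Then repeatedly delete any small blob of degree one, counting parallel edges. The surviving blobs are the nodes of a skeleton, and they serve as the bases. The deleted blobs form trees, each hanging from a node by one red edge. The cell of a node is its blob together with these trees. We write $K$ for the skeleton of $\C_1$.

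\begin{thm}\label{structure}
There is a constant $C_0$ with the following property. For every $\eta>0$ there are $\alpha,\beta>0$ such that $\C_1$ is a $(C_0,\alpha,\beta)$-decorated expander with probability at least $1-\eta-o(1)$.
\end{thm}

As $C_0$ does not depend on $\eta$, this and Theorem~\ref{mixthm} give the upper bounds in Theorem~\ref{main}. Properties 1 and 2 are proved in this section, and property 3 in the next.

We explore clusters as follows. At each stage a union $H$ of blobs has been revealed, along with all edges inside $H$, and some edges leaving $H$ have been tested. If a test finds a red edge to a vertex $z\notin H$, it launches a {\em probe} from $z$:
\begin{itemize}
\item Reveal the blob $D$ of $z$ and all untested edges between $D$ and $H$. The red ones among these edges are the {\em returns} of $D$. Add $D$ to $H$.
\item If $D$ is small, test in turn each edge from $D$ to a vertex outside the current $H$. When one is red, probe recursively from its far end. If $D$ is big, do nothing further.
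\end{itemize}
The whole exploration is aborted as soon as $T\one_H\le M$ fails. This never happens inside a spread cluster. Below, a probe includes its recursive calls.

The blobs revealed by a probe form a rooted tree. Call one of them {\em kept} if it, or one of its descendants, is big or has a return. The {\em score} of a blob $D$ and the score of the probe are
\begin{align*}
y(D)&=\eps^2|D|+(\eps\diam D-2)_++\one\{D\mbox{ is big}\}+\#\{\mbox{returns of }D\},\\
Y&=\sum_Dy(D)+\#\{\mbox{kept blobs}\}.
\end{align*}
A blob that is not kept is the root of a pendant tree of small blobs, and so it is stripped. Hence a probe reveals at most $Y$ nodes and at most $Y$ skeleton edges. A probe that reveals a small blob reveals its whole component among the small blobs, and all red edges at this component. So after a probe we know which of its blobs are nodes.

\begin{lemma}\label{probe}
For suitable constants $\delta_0,\lambda>0$, every probe satisfies $\ex e^{\lambda Y}\le1+\eps$, conditionally on the past.
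\end{lemma}

\begin{proof}
Let $D$ be the first blob of the probe. Each of the four terms $\zeta$ of $y(D)$ satisfies $\ex e^{c\zeta}\le1+C\eps$, with constants depending on $\delta_0$. For the first term use Lemma~\ref{tree} with $a=1$. For the second combine this with Lemma~\ref{radius}. For the third use Theorem~\ref{known}(iii). Given $D$, the fourth is dominated by a binomial variable with parameters $m\,a(D)$ and $q$, where $a=P\one_H$. Since $Ta\le M$ and $mq\le2\eps$, Lemma~\ref{tree} applies again. By convexity, for all small $\lambda$,
\begin{equation}\label{yD}
\ex e^{\lambda y(D)}\le1+C(\delta_0)\lambda\eps .
\end{equation}

Now use induction on the number of unrevealed vertices. Write $Y=Y'+\one\{D\mbox{ is kept}\}$. If $D$ is kept then $Y'\ge1$, so $e^{\lambda Y}-1\le3(e^{\lambda Y'}-1)$ for $\lambda\le1/2$. If $D$ is small, then by induction its recursive calls multiply the expectation of $e^{\lambda Y'}$ by at most $(1+q\eps)^{m|D|}\le1+4\eps^2|D|\le2$. Hence
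\[
\ex e^{\lambda Y}-1\le6(\ex e^{\lambda y(D)}-1)+12\eps^2\,\ex\min\{|D|,s\}\le6C(\delta_0)\lambda\eps+C\sqrt{\delta_0}\,\eps,
\]
by Theorem~\ref{known}(iii). Choose first $\delta_0$ and then $\lambda$ small.
\end{proof}

If $\C_1$ is spread and has no big blob, then a probe from any of its vertices, with $H=\emptyset$, has $Y\ge\eps^2|\C_1|$. The expected number of vertices whose probe has $Y\ge N$ is $o(\eps V)$. So a.a.s.\ $\C_1$ has a big blob, and $K$ is defined.

The remaining explorations in this section begin by revealing a big blob $R$, the root. They go on by testing edges that leave revealed big blobs. Let $\F$ be a family of big blobs, where membership is decided before the first test from the blob. Let $\vol\F$ be $\eps^2$ times its number of vertices. For $b\ge0$ we have $e^{\lambda(Y-b)_+}-1\le e^{-\lambda b}(e^{\lambda Y}-1)$. So each test multiplies the expectation of $\exp(\lambda\sum(Y-b)_+)$ by at most $1+q\eps e^{-\lambda b}$. The resulting supermartingale shows that, conditionally on $R$, with probability at least $1-e^{-t}$,
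\begin{equation}\label{mart}
\lambda\sum_{\text{probes from }\F}(Y-b)_+\le2e^{-\lambda b}\vol\F+t .
\end{equation}

Roots are counted as follows. A given vertex lies in a big blob with probability at most $C\eps$, and a big blob has at least $s$ vertices. So if an event has conditional probability at most $\rho$ given the root, the expected number of big blobs for which it occurs is at most $C\eps V\rho/s=CN\rho$.

We now bound the weights. As in~\cite{KRS}, connected sets are counted through the decisions made while exploring them.

\begin{lemma}\label{weights}
There is a constant $C'$ such that the following holds for all $n\ge1$. Call a big node {\em $n$-heavy} if it lies in a connected set $U\subseteq K$ with $w(U)>C'(\|U\|+n)$. The expected number of $n$-heavy nodes, counted when $\C_1$ is spread, is at most $CNe^{-n}$.
\end{lemma}

\begin{proof}
Number the big blobs in the order they are revealed, starting with the root $R$. A finite set $I\ni1$ of positive integers defines an exploration: test, in a fixed order, all edges leaving the blobs whose numbers are in $I$. Let $\F$ be the family of these blobs. With constants $b$ and $\theta\in(0,1)$ to be chosen, put
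\[
t(I)=\theta\max I+|I|\log(2/\theta)+n .
\]
Since $\sum_{|I|=k}e^{-\theta\max I}\le\theta^{-k}$, we have $\sum_Ie^{-t(I)}\le e^{-n}$. So, apart from an expected number $CNe^{-n}$ of roots, \eqref{mart} holds for all $I$ with $t=t(I)$, both for this $b$ and for $0$ in place of $b$. By~\eqref{yD} we may also assume $y(R)\le Cn$.

Let $U\ni R$ be connected, with $\|U\|=k$. Exploring from $R$ with knowledge of $U$ produces a set $I$ of size $k$ for which $\F$ is the set of big nodes of $U$. This exploration reveals all cells of $U$ and all skeleton edges at $U$. So if $W$ is the total score of its probes, then $w(U)\le C(W+n)$ and $\max I\le W+1$.

The blobs of $\F$ other than $R$ are revealed by at most $k$ probes, so
\[
\vol\F\le y(R)+kb+\sum(Y-b)_+ .
\]
Fix $b$ with $2e^{-\lambda b}\le\lambda/2$. Then~\eqref{mart} gives $\vol\F\le C(n+k+t(I))$. Its version with $0$ in place of $b$ then gives $W\le C(n+k+t(I))$, with $C$ independent of $\theta$. Taking $\theta$ small yields $W\le C(k+n)$.
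\end{proof}

Take $n=2L$. A connected set with no big node can be extended to contain exactly one. So a.a.s.
\begin{equation}\label{wU}
w(U)\le C(\|U\|+L)\quad\mbox{for all connected }U\subseteq K .
\end{equation}
With $U=K$ this gives $\|K\|\ge cN$, and plainly $\|K\|\le|\C_1|/s\le CN$.

The {\em territory} of a big node $R$ consists of $R$ and the small nodes joined to it by paths of small nodes. The territories cover $K$.

The next lemma lets us pass between boundaries measured in nodes and in edges.

\begin{lemma}\label{degX}
A.a.s.\ the following holds. If $U\subseteq K$ is connected, $\|U\|=k\ge L$ and $\din U\subseteq X\subseteq U$, then $\deg(X)\le C(\sqrt{|X|k}+L)$.
\end{lemma}

\begin{proof}
Assume that $\C_1$ is spread, that~\eqref{wU} holds, and that $X$ is nonempty. Add a big node $R$ of $U$ to $X$, and let $j=|X|$. Contract the components of $U\setminus X$ and take a minimal tree containing $X$. This picks out at most $j$ components whose union with $X$ is a connected set $U_0$.

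Explore from $R$, numbering the nodes in the order they are revealed. Two sets $I,J$ of integers define an exploration as follows. A revealed node is {\em selected} if its number is in $I\cup J$, or if it is adjacent to a selected node whose number is not in $I$. We test the edges leaving selected big nodes, always giving priority to nodes whose numbers are in $I$.

Exploring with knowledge of $X$ and $U_0$ produces a pair in which $I$ marks $X$, and $J$ marks the first revealed node of each chosen component. All outside neighbours of these components are in $X$, so in the end the selected nodes are exactly those of $U_0$. Every revealed node is in, or next to, the territory of a big node of $U$. By~\eqref{wU} there are at most $Ck$ such nodes. Thus, given $j$ and $k$, only $\exp(C\sqrt{jk})$ pairs $(I,J)$ need be considered.

Put $b=\sqrt{k/j}$ and $t=C\sqrt{jk}+4L$. Apply~\eqref{mart} to the family of all selected big nodes with this $b$, and to the family $\F$ of big nodes marked by $I$ with $0$ in place of $b$. Since $j,k\le CN$, a.a.s.\ both inequalities hold for all roots and all $j,k,I,J$.

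The first inequality and~\eqref{wU} give $\sum(Y-b)_+\le C(e^{-\lambda b}k+t)\le Ct$. So the at most $j$ probes that reveal a node of $X$ have total score at most $jb+Ct\le Ct$. As $\eps^2|R|\le CL$, it follows that $\vol\F\le Ct$. By the second inequality, the probes launched from $X$ also have total score at most $Ct$.

Finally, by the priority rule, every skeleton edge at $X$ is revealed by a probe of one of these two kinds. Hence $\deg(X)\le Ct$.
\end{proof}

\begin{lemma}\label{prop12}
For a suitable constant $C_0$, property 1 holds a.a.s. For every $\eta>0$ there is $\alpha>0$ such that property 2 holds with probability at least $1-\eta/2-o(1)$.
\end{lemma}

\begin{proof}
For property 1 it remains to bound the degree sums and the diameters of cells. The expected number of open trees with $n$ vertices is at most $V(emp)^{n-1}\le V3^n$. The number of further open edges meeting such a tree is dominated by a binomial variable of mean at most $2n$. So it exceeds $Cn$ with probability at most $e^{-3n}$. Summing over $n\ge m$, and enlarging smaller sets, we see that a.a.s.\ every connected $S\subseteq\C_1$ has degree sum at most $C(|S|+m)$. Also $m\le L/\eps^2$.

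By~\eqref{wU}, bases have diameter at most $CL/\eps$, and the trees of blobs hanging from them have at most $CL/\eps^2$ vertices. Such a tree hangs by a red bridge whose other side has more than $\eps^{-2}$ vertices. Explore the two sides in turn. By Lemma~\ref{radius}, for a large constant $A$ the expected number of such trees of depth above $AL/\eps$ is at most $Vmq\cdot C\eps e^{-cAL}\cdot C\eps=o(1)$. This proves property 1.

If $x$ has open degree $d$ and $|\C(x)|>\eps^{-2}$, then one of its open neighbours has a cluster off $x$ of size at least $c\eps^{-2}/d$. Theorem~\ref{known}(iii) thus gives $\ex[\deg(x)^2;|\C(x)|>\eps^{-2}]\le C\eps$. Apply Markov's inequality to this and to Lemma~\ref{weights}. With probability at least $1-\eta/2-o(1)$,
\[
\sum_{x\in\C_1}\deg(x)^2\le C_\eta\eps V,\qquad\sum_{R\text{ big}}w(\mbox{territory of }R)^2\le C_\eta N .
\]
Let $\pi(A)\ge1/4$. The first bound and Cauchy--Schwarz give $|A|\ge c_\eta\eps V$. By the second, for a large $n=n(\eta)$ the territories of weight above $n$ cover at most half of $A$ with their cells. So $A$ meets the cells of at least $\eps^2|A|/(2n)$ territories of weight at most $n$. Each of these intersects at most $n$ other territories, so we may choose $2\alpha N$ disjoint ones, with $\alpha=\alpha(\eta)$. By property 1, the union of the cells of a territory has diameter at most $CL/\eps$.
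\end{proof}

\section{Expansion of the skeleton}\label{s:exp}

Put $k_1=c_1N$ in Case I, with $c_1$ a small constant, and $k_1=L^{10}$ in Case II. We first treat sets with at most $k_1$ big nodes.

\begin{lemma}\label{small}
There is a constant $\delta>0$ such that the following holds for $1\le k\le k_1$. The expected number of big nodes that lie in a connected $U\subseteq K$ with $\|U\|=k$ and $|\partial U|\le\delta k$, counted when $\C_1$ is spread, is at most $CNe^{-ck}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{weights} we need only count nodes $R$ that are not $k$-heavy, so that $w(U)\le Ck$. Delete each red edge independently with probability $\gamma\le1/8$. With probability at least $\gamma^{\delta k}(1-\gamma)^{Ck}$, all of $\partial U$ is deleted and a spanning tree of $U$ survives. The new cluster $S$ of $R$ then has $sk\le|S|\le Ck/\eps^2\le v_1$, and $T\one_S\le100$ by Lemma~\ref{spread}.

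Lemma~\ref{medium} applies to the new configuration. It shows that the expected number of big blobs in such clusters is at most $CNe^{-ck}$, with $c$ independent of $\gamma$. Choose $\gamma$ and then $\delta$ so that $\gamma^\delta(1-\gamma)^C\ge e^{-c/2}$.
\end{proof}

By Lemmas~\ref{small} and~\ref{degX} there is $\delta'>0$ such that, for a large constant $C_*$, a.a.s.
\begin{equation}\label{local}
|\partial U|>\delta\|U\|,\quad|\din U|\ge\delta'\|U\|\qquad\mbox{for connected $U$ with }C_*L\le\|U\|\le k_1 .
\end{equation}
Call a connected set of nodes {\em large} if it has more than $L^3$ big nodes. The next lemma plays the part of the stability principle of~\cite{ADLZ}.

\begin{lemma}\label{robust}
There is a constant $\delta_1>0$ such that a.a.s.\ the following holds. Suppose that every component of $U\subseteq K$ has at least $C_*L$ big nodes, that $\din U\subseteq X\subseteq U$, and that $|X|\le\delta_1\|U\|$. Then the large components of $U\setminus X$ contain at least $\delta_1\|U\|$ big nodes.
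\end{lemma}

\begin{proof}
Let $X^+$ consist of $X$ and its neighbours. Apply Lemma~\ref{degX} to each component of $U$ and use Cauchy--Schwarz. For $C_*$ large and $\delta_1$ small this gives
\[
|X^+|\le2\deg(X)\le C(\sqrt{\delta_1}+1/C_*)\|U\|\le\delta'\|U\|/2 .
\]
Split $U$ into parts: the components of $U\setminus X$ that are not large, and single nodes. By~\eqref{wU} a part has at most $CL^3$ neighbours. In each component of $U$ take a rooted spanning tree on the parts. Repeatedly cut off a lowest subtree with at least $C_*L$ big nodes, and join any remainder to an adjacent piece. This divides $U$ into connected unions $W$ of parts, with $C_*L\le\|W\|\le L^5\le k_1$.

Every node of $\din W$ lies in $X^+$ or in a large component of $U\setminus X$. Summing~\eqref{local} over the pieces, we find at least $\delta'\|U\|/2$ nodes in large components. By~\eqref{wU}, a constant fraction of the nodes of a large component are big.
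\end{proof}

We now show that separate large clusters are unlikely. For the next two lemmas fix $\rho>0$, and let all constants depend on it. Take parameters
\[
p_c(1+\eps/2)\le p''<p'\le p\qquad\mbox{with}\qquad q'=\frac{p'-p''}{1-p''}\ge\frac{\rho\eps}m .
\]
Let $S,B\subseteq Q$ be disjoint. Open the edges off $S\cup B$ with probability $p''$, and the edges from $Q\setminus(S\cup B)$ to $B$ with probability $q'$. For $z\notin S$ let $u(z)$ be the probability that $z$ is joined to $B$ by these edges, so that $u=1$ on $B$. Define
\[
\Psi(S,B)=q'\sum_{y\in S}\ \sum_{z\sim y,\,z\notin S}u(z).
\]

\begin{lemma}\label{connect}
Let $G$ be spread, $\emptyset\ne S\subseteq G$ and $|B\cap G|\ge\rho\eps V$. In Case I suppose also that $B\subseteq G$ and $|S|\ge\rho\eps V$. Then $\Psi(S,B)\ge c\eps^2|S|/\kappa(\eps^2|S|)$.
\end{lemma}

\begin{proof}
Sums over $y,z$ run over the same pairs as in the definition of $\Psi$.
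\smallskip

\noindent{\em Case I.} Since $G$ is spread, $\langle\one_S,T\one_B\rangle\ge c\eps V$. Let $J$ be the expected number of pairs in $S\times B$ joined by a blue path whose interior avoids $S\cup B$. Split a blue path from $S$ to $B$ at its first vertex in $B$ and at its last earlier vertex in $S$. BK and Lemma~\ref{spread} give $\langle\one_S,T\one_B\rangle\le M^2J$.

Put $a=P\one_B$. Let $D_z$ be the blob of $z$ off $S\cup B$, taken to be empty if $z\in B$. Then $J\le p_1\sum_{y,z}(\one_B(z)+p_1m\,\ex a(D_z))$, and so
\[
\sum_{y,z}\big(\one_B(z)+\ex a(D_z)\big)\ge c\eps Vm .
\]
For $z\notin B$ and $0<\theta\le\rho$, Lemma~\ref{tree} gives
\[
u(z)\ge\ex\big(1-e^{-\theta\eps a(D_z)}\big)\ge\theta\eps\,\ex a(D_z)-\theta^2\eps^2\chi M^2 .
\]
There are at most $3\eps Vm$ pairs $y,z$, and $\eps\chi$ is bounded. A small constant $\theta$ therefore gives $\sum_{y,z}u(z)\ge c\eps^2Vm$. Thus $\Psi\ge cN\ge c\eps^2|S|$.
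\smallskip

\noindent{\em Case II.} Let $F$ equal $1$ on $S$ and $0$ on $B$, and be harmonic on the rest of $Q$. Put
\[
\capa=\langle F,(I-P)F\rangle=\sum_{y\in S}\pr_y(\mbox{the walk on $Q$ hits $B$ before returning to $S$}).
\]
We shall prove that $\capa\ge c|S|/\kappa(\eps^2|S|)$ and that $\Psi\ge c\eps^2\capa$.

For the first bound we may assume that $\capa/|S|$ is less than a small constant. We have
\[
\sum_{x,y}P^{40}(y,x)(F(x)-F(y))^2=2\langle F,(I-P^{40})F\rangle\le80\capa .
\]
So at least half the mass of $P^{40}\one_S$ lies on $\{F\ge2/3\}$, and at least half the mass of $P^{40}\one_{B\cap G}$ lies on $\{F\le1/3\}$. Both functions are at most $C\eps$. The two sets therefore have densities $a\ge c|S|/(\eps V)$ and $a'\ge c$ in $Q$.

Let $f=(F-1/3)_+$. The logarithmic Sobolev inequality for the cube~\cite{G} states that ${\rm Ent}(f^2)\le m\langle f,(I-P)f\rangle/V$, the entropy being taken with respect to the uniform measure. Also ${\rm Ent}(f^2)$ is at least the average of $f^2\log\phi$, for any $\phi\ge0$ with average $1$. Take $\phi=1+a'/a$ on $\{F\ge2/3\}$, $\phi=0$ on $\{F\le1/3\}$, and $\phi=1$ elsewhere. We obtain
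\[
\capa\ge\frac{Va}{9m}\log\Big(1+\frac{a'}a\Big)\ge\frac{c|S|}{\eps m}\log\Big(2+\frac{\eps V}{|S|}\Big).
\]
This proves the first bound. In particular $\capa\ge c|S|/m$.

Next we turn walks into well-behaved paths. Let $r=m^{4/3}$. From any start, with probability at least $1-m^{-2}$, the first $r$ steps of the simple walk on $Q$ have these properties:
\begin{itemize}
\item the walk visits $B$;
\item positions 40 or more steps apart are at distance more than $10$ in $Q$;
\item at most $\sqrt m$ steps flip a coordinate flipped in one of the previous 40 steps.
\end{itemize}
The second follows from a union bound and the third from a binomial tail bound. For the first, after $O(m\log m)$ steps the walk is nearly uniform on a parity class. Its number of visits to $B\cap G$ in the next $1/\eps$ steps has mean at least $c$. The second moment is at most $C$, because $\sum_{i\le1/\eps}P^i\one_G\le C$. There is time for $cm^{1/12}$ such attempts.

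Call a self-avoiding path {\em good} if it ends in $B$, otherwise avoids $S\cup B$, has length at most $r$, has at most $1600\sqrt m$ chords in $Q$, and has at most $80$ vertices within distance $10$ of any one of its vertices. Consider a walk from $y\in S$ that has the three properties and hits $B$ before returning to $S$. Stop it at $B$ and erase its loops. The result is an edge $yz$ followed by a good path from $z$.

Give a path $\sigma$ of length $n$ the mass $\nu(\sigma)=(m-1)^{-n}$. A walk is determined by its loop erasure and one closed walk at each vertex of it but the last. Also $\sum_{i\le r}P^i(x,x)=1+1/m+O(m^{-2})$. So the walks above with a given loop erasure $\sigma$ have total probability at most $m^{-n}(1+1/m+Cm^{-2})^n\le2\nu(\sigma)$. If $h(z)$ is the total mass of the good paths from $z$, it follows that
\begin{equation}\label{hsum}
\frac2{m-1}\sum_{y,z}h(z)\ge\capa-|S|m^{-2}\ge\capa/2 .
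\end{equation}

By~\eqref{hsum} it is now enough to show that $u(z)\ge c\eps h(z)$. For $z\in B$ this is clear. For $z\notin B$ we use a weighted second moment, as in~\cite{Ly}. The sum of $\nu(\sigma)/\pr(\sigma\mbox{ open})$ over the open good paths $\sigma$ from $z$ has mean $h(z)$. Its second moment is at most $Ch(z)/\eps$, as required, provided that for each such $\sigma$,
\begin{equation}\label{overlap}
\sum_{\sigma'}\frac{\nu(\sigma')}{\pr(\mbox{all common edges of $\sigma$ and $\sigma'$ are open})}\le\frac C\eps .
\end{equation}

In~\eqref{overlap}, an edge of $\sigma'$ outside $\sigma$ contributes a factor $1/(m-1)$. A common edge contributes $1/(p''(m-1))\le1-\eps/4$, by Theorem~\ref{known}(i). The exception is a common last edge, which contributes at most $C/\eps$.

A {\em detour} is a self-avoiding path of length between $1$ and $r$ that has both ends on $\sigma$ and uses no edge of $\sigma$. Detours of length one have total mass $O(m^{-1/2})$. Those of lengths $2$ to $10$ have total mass $O(r/m^2)$. By~\eqref{nb}, the longer ones have total mass $O(r^3/m^5)$. So all detours together have mass at most $1/2$.

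Now $\sigma'$ consists of runs along $\sigma$ alternating with detours, then a last run, and then a final piece that has no edge of $\sigma$ and stops on first reaching $B$. The first run and the final piece may be empty. The sequence of detours determines all runs but the last, and these runs contribute at most $1$. The sum over sequences of detours is at most $2$. The sum over the last run is at most $C/\eps$. The sum over the final piece is at most $2$, by comparison with the non-backtracking walk stopped at $B$. This proves~\eqref{overlap}.
\end{proof}

Let $\omega''\subseteq\omega'$ be percolations with parameters $p''$ and $p'$, coupled in the standard way. Let $E_k$ be the event that some spread set contains disjoint sets $S$ and $B_0$ such that
\begin{itemize}
\item $S$ is a union of at most $k/L^3$ clusters of $\omega'$, each containing a cluster of $\omega''$ of size at least $s$, and $\rho k\le\eps^2|S|\le k/\rho$;
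\item $B_0$ is a union of clusters of $\omega''$ of size at least $sL^3$, and $|B_0|\ge\rho\eps V$.
\end{itemize}

\begin{lemma}\label{two}
$\pr(E_k)\le\exp(-ck/\kappa(k))$ for all $k\ge k_1$.
\end{lemma}

\begin{proof}
Fix vertices $x_1,\dots,x_i$ and a set $Z$ of vertices. Let $B$ be the union of the $\omega''$-clusters of $Z$, and $S$ the union of the $\omega'$-clusters of $x_1,\dots,x_i$. We claim that, conditionally on the $\omega''$-clusters of $Z$ and of $x_1,\dots,x_i$,
\begin{equation}\label{repel}
\pr\big(S\cap B=\emptyset,\ \Psi(S,B)\ge t\big)\le2e^{-t/2}.
\end{equation}

Grow a set $H$, starting from the $\omega''$-clusters of $x_1,\dots,x_i$. At the start, and whenever vertices are added to $H$, reveal their edges to $B$. At each step test a new edge $yz$ with $y\in H$ and $z\notin H\cup B$. If it is in $\omega'$, add the $\omega''$-cluster of $z$ to $H$. Stop with {\em success} if an edge of $\omega'$ from $H$ to $B$ is found.

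If $S\cap B=\emptyset$, there is no success and $H$ ends as $S$. Each edge from $S$ to $B$ was then revealed, and had conditional probability $q'$ of giving success. Each edge $yz$ with $y\in S$ and $z\notin S\cup B$ was tested at a time when $H\subseteq S$. Since $u(z)$ only increases when $S$ is replaced by a subset, that step had conditional probability of success at least $q'u(z)$. In any adapted sequence of trials, the probability that all fail while their conditional success probabilities sum to $t/2$ or more is at most $e^{-t/2}$. Applying this to the two kinds of trial proves~\eqref{repel}.

We take $t=ck/\kappa(k)$, with $c$ small enough for Lemma~\ref{connect} to apply below, and count. By BK, $i$ given vertices lie in distinct $\omega''$-clusters of size at least $s$ with probability at most $(C\eps)^i$. A set $S$ as in $E_k$, made of $i$ clusters, arises from at least $s^i$ such tuples. So summing over the tuples costs a factor $(C\eps V/s)^i=(CN)^i$.

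In Case I, let $Z$ contain one vertex from each cluster of $B_0$, and count these vertices in the same way. Here $k=\Theta(N)$ unless $E_k$ is empty, and there are at most $CN/L^3$ vertices in all. Lemma~\ref{connect} and~\eqref{repel} give $\pr(E_k)\le\exp(CN/L^2-t/2)$, which suffices since $\kappa\le2$.

In Case II, let $Z$ contain each vertex independently with probability $1/(sL^3)$. Given $E_k$, it misses $S$ with probability at least $\exp(-Ck/L^3)$. Independently, it hits each cluster of $B_0$ with probability at least $1/2$, and so $|B\cap B_0|\ge|B_0|/4$ with probability at least $1/3$. Lemma~\ref{connect} and~\eqref{repel} give $\pr(E_k)\le\exp(Ck/L^2-t/2)$, which suffices since $\kappa\le CL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Take $\alpha$ from Lemma~\ref{prop12}, and $C_0\ge C_*$. We must prove property 3. By Lemma~\ref{small} there is $n=n(\eta)$ such that the following holds with probability at least $1-\eta/2-o(1)$: at most $\alpha N/4$ big nodes lie in connected sets $D$ with $n\le\|D\|\le k_1$ and $|\partial D|\le\delta\|D\|$. We work on the event that this and all the a.a.s.\ statements above hold.

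Let $S$ be as in property 3, and put $U=U(S)$ and $k=\|U\|$. The base of each node of $\din U$ contains the end in $S$ of an edge of $\partial S$. So $|\partial S|\ge|\din U|$, and for $k\le k_1$ we are done by~\eqref{local}.

Let $k>k_1$. Define the {\em cost} of $S$ by charging $1$ for each skeleton edge in $\partial S$ and $\log(1/\eps)$ for each other edge in it. We show that, apart from an event of probability $o(1)$, the cost is always at least $\beta k/\kappa(k)$. This gives the second inequality of property 3. Applied to the union of the cells of $U$, it gives $|\partial U|\ge\beta k/\kappa(k)$. Since $k/\kappa(k)\gg L$, Lemma~\ref{degX} then gives the first inequality, with a smaller $\beta$.

Suppose that, for a given $k$, some $S$ costs less than $\beta k/\kappa(k)$, and fix one. By Lemma~\ref{degX}, $|\partial U|\le C\sqrt\beta\,k$. Consider the components $D$ of $K\setminus U$ with $\|D\|<C_*L$. Those with $\|D\|<n$ or $|\partial D|>\delta\|D\|$ contain at most $(n+1/\delta)|\partial U|$ big nodes, which is at most $\alpha N/4$ for small $\beta$. The others contain at most $\alpha N/4$. So the union $U'$ of the components with at least $C_*L$ big nodes has $\|U'\|\ge\alpha N/2$.

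Form $\omega'$ by deleting each blue edge with probability $\eps^3$ and each red edge with probability $\gamma\le1/8$. Form $\omega''$ by deleting more red edges, so that each is lost with total probability $2\gamma$. These are percolations as in Lemma~\ref{two}, for any $\rho\le\gamma/2$.

With probability at least $\exp(-C_\gamma\beta k/\kappa(k))$, no edge of $\partial S$ is in $\omega'$. Condition on this. Let $X$ consist of $\din U$, of $\din U'$, and of the nodes that have lost a skeleton edge or an edge of their base in $\omega''$. By property 1,
\[
\ex|X\cap U|\le C(\sqrt\beta+\gamma+\eps)k,\qquad\ex|X\cap U'|\le C(\sqrt\beta+\gamma+\eps)N .
\]
Fix $\gamma$ small in terms of $\alpha$, and let $\beta\le\gamma^2$. With probability at least $1/2$, Lemma~\ref{robust} then applies to both $U$ and $U'$.

In that case $E_k$ occurs, with $\rho$ depending only on $\alpha$ and $\gamma$. Indeed, the bases of a large component of $U\setminus X$ are connected in $\omega''$ and lie in $S$. There are at most $k/L^3$ such components. Their $\omega'$-clusters stay within $S$, and together have between $\delta_1ks$ and $Ck/\eps^2$ vertices. The $\omega''$-clusters of the large components of $U'\setminus X$ lie outside $S$ and provide $B_0$.

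By Lemma~\ref{two}, the probability that such an $S$ exists is therefore at most
\[
2\exp\big((C_\gamma\beta-c)k/\kappa(k)\big),
\]
where $c$ does not depend on $\beta$. Take $\beta$ small. Since $k/\kappa(k)\ge\sqrt k$ for $k>k_1$, the sum over these $k$ tends to zero.
\end{proof}

\section{Traps}\label{s:low}

We now prove the lower bounds in Theorem~\ref{main}. Let $\gamma$ be a small constant, and form $\omega'$ by deleting each red edge with probability $\gamma$. This is percolation with parameter $p_c(1+(1-1.001\gamma)\eps)$. Since $\eps$ is an arbitrary sequence as in the theorem, it is enough to show that the largest cluster $\C_1'$ of $\omega'$ a.a.s.\ has $\trel\ge c\eps^{-3}L^2$. We begin with an analogue of the strong core of~\cite{BKW}.

\begin{lemma}\label{core}
A.a.s.\ the following holds. After any $N^{2/3}$ edges are deleted from $K$, what remains has a nonempty subgraph $K'$ in which every connected set $D$ with $\|D\|\le L^3$ has more than $\delta\|D\|/3$ boundary edges.
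\end{lemma}

\begin{proof}
Starting from $K$, repeatedly remove a connected set $D$ with $\|D\|\le L^3$ that has at most $\delta\|D\|$ edges to the other remaining nodes. Let $K^*$ be what is left. At all times, each component $E$ of the removed set has $|\partial E|\le\delta\|E\|$. By induction, $\|E\|<C_*L$. Indeed, a new component consists of $D$ and at most $CL^3$ old ones, so it has at most $k_1$ big nodes and~\eqref{local} applies.

Thus $K\setminus K^*$ has no large component, and Lemma~\ref{robust} with $U=K$ shows that $|K^*|>\delta_1\|K\|$. All components of $K^*$ are large, so $\|K^*\|\ge cN$ by~\eqref{wU}.

Now delete the given edges from $K^*$ and strip again, with $\delta/3$ in place of $\delta$. Count the ends of deleted edges at remaining nodes, plus the undeleted edges of $K^*$ from remaining to removed nodes. This count starts at no more than $2N^{2/3}$. A set $D$ that is removed had more than $\delta\|D\|$ boundary edges in $K^*$, so its removal lowers the count by at least $\delta\|D\|/3$. Hence only $o(N)$ big nodes are removed.
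\end{proof}

\begin{lemma}\label{trap}
For small constants $\gamma,c_2>0$ and $n=\lfloor c_2L\rfloor$, a.a.s.\ there is a path $J$ in $K$ with $2n$ big nodes and $w(J)\le Cn$ that has the following properties. Its edges are in $\omega'$, and its bases lie in $\C_1'$. Exactly one other skeleton edge at $J$ is in $\omega'$, and this edge joins an end of $J$ to a node outside $J$.
\end{lemma}

\begin{proof}
Fix $K$. We examine the deletions in $\sqrt N$ rounds, looking at no more than $CL^3$ edges in each. At the start of a round, set aside all edges that share a node with an edge already examined. By~\eqref{wU} there are at most $N^{2/3}$ of these, so Lemma~\ref{core} gives a subgraph $K'$ that avoids them.

We find a long path by depth first search, as in~\cite{KS}. Search $K'$ until the finished set has $\lfloor L^3\rfloor$ big nodes. All edges of $K'$ leaving the finished set go to the current path. So this path has weight at least $cL^3$. By~\eqref{wU} it has at least $cL^3$ big nodes, and its weight is at most $C$ times their number. After its first $L$ big nodes, cut it into segments with $2n$ big nodes each. One of these, $J$, has $w(J)\le Cn$. Let $W$ be a stretch of the path just before $J$ that has $L$ big nodes.

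The probability that the path edges of $W\cup J$ survive, while all other skeleton edges at $J$ are deleted, is at least $(1-\gamma)^{CL}\gamma^{Cn}$. This is at least $N^{-1/4}$ if first $\gamma$ and then $c_2$ is small.

If this happens, grow the cluster of $W$ in $K'\setminus J$ one edge at a time, as in~\cite{BS}, until it is large. Suppose that it gets stuck with $i$ big nodes, where $L\le i\le L^3$. Then at most $Ci$ edges were examined while growing it, and at least $\delta i/3-w(J)\ge\delta i/6$ of them were found deleted. This has probability at most $\sum_{i\ge L}2^{Ci}\gamma^{\delta i/6}\le1/2$. So each round succeeds with conditional probability at least $N^{-1/4}/2$, and a.a.s.\ some round succeeds.

It remains to show that a.a.s.\ every $\omega'$-cluster $S\subseteq\C_1$ with more than $L^3$ big blobs is $\C_1'$. By Lemmas~\ref{spread} and~\ref{medium}, a.a.s.\ every such $S$ has $|S|>v_1$. In Case I, Theorem~\ref{known}(iv) finishes the proof. In Case II, let $\omega''\subseteq\omega'$ lose each red edge with total probability $2\gamma$, and let $B_0$ be its largest cluster. By Theorem~\ref{known}(iv), a.a.s.\ $|B_0|\ge\eps V$ and $B_0\subseteq\C_1'\subseteq\C_1$. If $S\ne\C_1'$, then $E_k$ occurs with $k=\lfloor\eps^2|S|\rfloor\ge k_1$. By Lemma~\ref{two}, a.a.s.\ this happens for no such $k$.
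\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
For $x\in\C_1'$, let ${\cal B}(x)$ be the set of bridges of $\C_1'$ whose removal leaves $x$ in a component with at least $ns$ and fewer than $|\C_1'|/2$ vertices. This set does not depend on the colours. If $x$ lies in the big blob of $J$ furthest from its attached end, then ${\cal B}(x)$ contains at least $n$ red edges. So a.a.s.\ at least $s$ vertices have this property.

Given $\omega'$, its edges are red independently, each with probability at most $2\eps$. If $|{\cal B}(x)|\le\theta L/\eps$, the probability that ${\cal B}(x)$ contains $n$ red edges is at most $(2e\theta L/n)^n$. For a small constant $\theta$ this is at most $N^{-2}$. Since $\eps VN^{-2}=o(s)$, a.a.s.\ some $x$ has $b=|{\cal B}(x)|>\theta L/\eps$.

The $b$ components cut off by these bridges all contain $x$ and have fewer than half the vertices, so they are nested. Let $f(y)$ be the number of them that contain $y$. Then $\sum_e(\nabla_ef)^2=b$. Also $f=b$ on at least $ns$ vertices, and $f=0$ on more than half the vertices. By property 1 the number $E$ of edges of $\C_1'$ is at most $C|\C_1'|$, so $\pi(f=0)\ge c$ and ${\rm Var}_\pi f\ge cb^2ns/E$. The variational formula for the spectral gap gives
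\[
\trel\ge\frac{4E\,{\rm Var}_\pi f}{\sum_e(\nabla_ef)^2}\ge cbns\ge c\eps^{-3}L^2 .
\]
By Theorem~\ref{hit} the same lower bound holds for $\tmix$.
\end{proof}

\end{document}
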